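\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\hS}{\widehat\Sigma_E}
\newcommand{\oS}{\overline\Sigma_E}
\newcommand{\oP}{\overline P}
\newcommand{\oB}{\overline B}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\tl}{\tilde\ell}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Smooth and analytic compactification\\ of the energy surfaces for $n$ bodies}
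\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compactify the regular energy surfaces of $n$ bodies in $\R^d$ with pair potentials $Z_{i,j}r^{-\alpha}$, for every $\alpha>0$ and all real $Z_{i,j}$. The whole surface becomes the interior of a compact manifold with corners. After a time change the flow extends smoothly to the boundary, and analytically if $\alpha$ is rational. For attracting forces, and for almost all others, the rest points are normally hyperbolic if $\alpha\ne2$ and the central configurations are nondegenerate. Two boundary orbits that meet at a rest point are then shadowed by true solutions. Without nondegeneracy this shadowing, conjectured by Knauf and Montgomery, fails for four gravitating bodies in the plane.
\end{abstract}

\tableofcontents

\section{Introduction and Results}

Consider $n\ge2$ bodies with masses $m_i>0$ in $\R^d$ and energy
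\begin{equation}\label{eq:H}
H(q,v)=\tfrac12\sum_i m_i|v_i|^2-U(q),\qquad U(q)=\sum_{i<j}\frac{Z_{i,j}}{|q_i-q_j|^\alpha}.
\end{equation}
Newtonian gravity is the case $\alpha=1$, $Z_{i,j}=m_im_j$. With the center of mass fixed, $D=d(n-1)$ degrees of freedom remain. Put $\hS=H^{-1}(E)$.

{\sc Knauf} and {\sc Montgomery} \cite[Theorem 1.1]{KM} treat $Z_{i,j}>0$ and $0<\alpha<2$. They show that $\hS$, with the states over the Hill boundary $\{U=-E\}$ removed, is the interior of a compact manifold with corners, to which the time-changed flow extends as a $C^1$ flow. We drop both hypotheses, keep the Hill boundary in the interior, and raise the regularity.

\begin{theorem}\label{thm:main}
Let $\alpha>0$ and $Z_{i,j}\in\R$ be arbitrary, and let $E$ be a regular value of $H$ with $\hS\neq\emptyset$. Then all of $\hS$ is the interior of a compact manifold with corners, on which the $n$--body flow, after a time change, extends to a $C^\infty$ flow. If $\alpha$ is rational, the manifold and the flow can be chosen real-analytic. If $D\ge2$, the flow on the boundary is non-trivial.
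\end{theorem}

Every $E\ne0$ is a regular value. For $D=1$ the boundary is a finite set.

Call the couplings $Z_{i,j}$ \emph{equilibrium-free} if no group of two or more of the bodies can stay at rest under its own forces. This holds if all $Z_{i,j}>0$, if all $Z_{i,j}<0$, and for almost every choice of couplings (Lemma \ref{lem:generic}). In that case the compactification is explicit and its boundary flow is as little degenerate as the central configurations allow. The terms used in the next theorem are defined in Subsection \ref{sub:cluster} and Appendix \ref{app}.

\begin{theorem}\label{thm:fine}
Let the couplings be equilibrium-free, $\alpha>0$ and $E\in\R$. Then the space $\oS$ of \eqref{eq:Sigma} is a compactification as in Theorem \ref{thm:main}, with these properties.
\begin{enumerate}[1.]
\item The mutual distances, their ratios (all with values in $[0,\infty]$) and the directions of the $q_i-q_j$ extend continuously. For rational $\alpha$, the position $q$ is analytic wherever it is finite.
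\item If $D\ge2$, the rest points are nowhere dense in every boundary hypersurface.
\item The generator of the flow has no zeros as a b-vector field.
\item If $\alpha\ne2$ and all central configurations are nondegenerate, the rest points form normally hyperbolic manifolds.
\end{enumerate}
For irrational $\alpha$, parts 3 and 4 refer to a $C^k$ structure on the same space, where $k<\infty$ can be prescribed.
\end{theorem}

For rational $\alpha$ we thus obtain an analytic flow with analytic positions. Proposition \ref{prop:sharp} shows that for irrational $\alpha$, attracting forces, $E\neq0$ and $D\ge2$, no compactification has both properties along a collision hypersurface.

The proof rests on measuring velocities in two ways: against the overall speed, and, pair by pair, against the distance of the pair times the highest frequency in the system. Section \ref{sec:conf} builds a manifold with corners on which both measurements are analytic. Section \ref{sec:energy} extends the flow and proves Theorem \ref{thm:main}. Section \ref{sec:rest} studies the rest points.

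\subsection{History and Comparisons}

Collision manifolds go back to {\sc McGehee} \cite{McG1,McG2} and were extended to simultaneous collisions by {\sc ElBialy} \cite{ElB}. Manifolds at infinity appear in \cite{McG3,LI,DMMY}. Recently {\sc Duignan} and {\sc Quaschner} \cite{DQ} blew up colliding subsystems with couplings of either sign, for $0<\alpha<2$, and {\sc Stoica} \cite{St} studied the symplectic form at such boundaries. These works add boundaries for particular limits. To our knowledge \cite{KM} is the only earlier compactification of whole energy surfaces for general $n$.

In \cite{KM} velocities are normalized to length one and the time change depends on positions alone. Each state with $v=0$ is thereby replaced by a sphere, and for $E=0$ the open face at infinity consists of rest points. Neither happens here.

Our blow-up of configuration space is that of \cite{KM}, with two extra lengths. It is a real version of the polydiagonal compactification \cite{Ul}, see also \cite{AMN}, and we describe it by directions and ratios of distances as {\sc Sinha} \cite{Si} does. Time changes built from relative velocities, like \eqref{eq:units}, are used in numerical work \cite{ACMM}. The logarithmic change of smooth structure is taken from \cite{HMM}. The degenerate central configuration in Subsection \ref{sub:counter} is due to {\sc Palmore} \cite{Pa}, and its bifurcations were studied in \cite{MS}. Center manifolds at degenerate central configurations were used in \cite{Yu,MM} to study infinite spin.

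\subsection{Goals}

Let $\gamma_1,\gamma_2$ be boundary orbits with $\lim_{\tau\to+\infty}\gamma_1(\tau)=y=\lim_{\tau\to-\infty}\gamma_2(\tau)$. In \cite[Section 1.2]{KM} it is conjectured that every such concatenation is a limit of true solutions, the sense of the limit being left open. We call the concatenation \emph{shadowed} if, for every choice of time origins, there are orbit segments in $\hS$ whose end points tend to $\gamma_1(0)$ and $\gamma_2(0)$, and which tend to
$\gamma_1([0,\infty))\cup\{y\}\cup\gamma_2((-\infty,0])$ in the Hausdorff sense.

\begin{theorem}\label{thm:shadow}\
\begin{enumerate}[1.]
\item Under the hypotheses of Theorem \ref{thm:fine}.4, every concatenation of two boundary orbits of $\oS$ is shadowed.
\item For the planar Newtonian problem with masses $1,1,1,(81+64\sqrt3)/249$ and any $E$, there is a concatenation on the total collision manifold that is not shadowed. This holds both in $\oS$ and in the compactification of \cite{KM}.
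\end{enumerate}
\end{theorem}

Part 1 covers the Newtonian three-body problem in the plane and in space, and all attracting collinear problems with $\alpha\ne2$.

We do not treat concatenations of three or more orbits. We also leave open whether, for irrational $\alpha$ and $n\ge3$, there is an analytic compactification in which the positions are not analytic. For couplings with equilibria, Theorem \ref{thm:main} may add faces on which we claim nothing beyond smoothness.

\section{Notation}

\subsection{Phase flow}

Let $M=\{q\in(\R^d)^n\mid\sum m_iq_i=0\}$, with inner product $\ip q{\tilde q}=\sum m_i\,q_i\cdot\tilde q_i$ and norm $\|\cdot\|$. The letter $a$ denotes a pair $i<j$. For any $q\in M$ we write $q_a=q_i-q_j$, and for positions $r_a=|q_a|$. Let $\Delta\subseteq M$ be the set where some $r_a$ vanishes, and put $\widehat M=M\setminus\Delta$ and $\widehat P=\widehat M\times M$. The equations of motion on $\widehat P$ are $\dot q=v$, $\dot v=\nabla U(q)$. We use
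\[
\rho=\Big(\sum_a r_a^{-2}\Big)^{-1/2}
\]
as an analytic substitute for the smallest distance. By Euler's identity $\ip{\nabla U}q=-\alpha U$, the only possible critical value of $H$ is $0$.

\subsection{Cluster decomposition}\label{sub:cluster}

Let $\cC$ be a partition of $\{1,\dots,n\}$ into clusters. Write $\Delta^E_\cC$ for the space of $q\in M$ with $q_a=0$ for all pairs inside a cluster, and $\Delta^I_\cC$ for its orthogonal complement. The sum $U^I_\cC$ of the terms of $U$ belonging to these pairs depends only on the component of $q$ in $\Delta^I_\cC$.

The couplings are \emph{equilibrium-free} if $U^I_\cC$ has no critical point whenever $\cC$ has a cluster of two or more bodies. A \emph{central configuration} is a critical point, with positive value, of some $U^I_\cC$ on the unit sphere of $\Delta^I_\cC$. It is \emph{nondegenerate} if the nearby critical points form a manifold whose tangent space is the kernel of the Hessian.

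For $d=1$ and $Z_a>0$ this Hessian is positive definite, since $U^I_\cC$ is convex and positive on each chamber. For the nondegeneracy of the Euler and Lagrange configurations see \cite{Mo}.

\begin{lemma}\label{lem:generic}
The couplings are equilibrium-free if all are positive or all are negative. For fixed $\alpha$, the couplings that are not equilibrium-free form a Lebesgue null set.
\end{lemma}

\begin{proof}
By Euler's identity $U^I_\cC=0$ at a critical point, which proves the first claim. Choose a pair $a$ inside a cluster, fix the other couplings, and write $U^I_\cC=r_a^{-\alpha}(Z_a-g(q))$. If $U^I_\cC$ has a critical point, then $Z_a$ is a critical value of $g$. Now apply the theorems of Sard and Fubini.
\end{proof}

\section{Blowing up the configuration space}\label{sec:conf}

\subsection{Positions and two reference lengths}

Let $B$ be the quotient of $\{(q,\lambda,\ell)\}=\widehat M\times(0,\infty)^2$ by simultaneous dilation. We call $r_a$, $\lambda$ and $\ell$ \emph{lengths}. The directions $q_a/r_a$ and the ratios of two lengths embed $B$ into a product of spheres and intervals $[0,\infty]$. Let $\oB$ be the closure of $B$ in this product.

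Fix $b\in\oB$. Write $L\ll L'$ if $L/L'=0$ at $b$, and $L\sim L'$ if $0<L/L'<\infty$ at $b$. The relation $\sim$ sorts the pairs into \emph{levels} $1,\dots,K$, numbered so that distances decrease as the level increases. By the triangle inequality, the pairs of level $\ge j$ are exactly the pairs inside the clusters of a partition $\cC_j$. Let $\cC_{K+1}$ be the partition into single bodies. We obtain an orthogonal decomposition
\[
M=M_1\oplus\dots\oplus M_K,\qquad M_j=\Delta^I_{\cC_j}\cap\Delta^E_{\cC_{j+1}},
\]
with projections $\Pi_j$. For $a$ of level $j$,
\begin{equation}\label{eq:tri}
q_a=\sum_{i\ge j}(\Pi_iq)_a\qquad(q\in M).
\end{equation}
A vector in $M_j$ is determined by its components for the pairs of level $j$. Put
\[
s_j=\|\Pi_jq\|,\qquad Q_j=\Pi_jq/s_j,\qquad U_K=U^I_{\cC_K}.
\]

\begin{lemma}[corner charts]\label{lem:charts}
$\oB$ is a compact analytic manifold with corners, with interior $B$. Near $b$, the ratio $r_a/s_j$ is positive and analytic for $a$ of level $j$. List $s_1,\dots,s_K,\lambda,\ell$ as $L_0,\dots,L_{K+1}$ in such an order that all $x_i=L_i/L_{i-1}$ are finite at $b$. Then $(Q_1,\dots,Q_K,x_1,\dots,x_{K+1})$ is a chart at $b$, with values in a product of spheres and half-lines.
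\end{lemma}

\begin{proof}
The projection $\Pi_j$ vanishes on $\Delta^E_{\cC_j}$, so $\Pi_jq$ is a linear function of the $q_{a'}$ of level $\ge j$. Let $a$ have level $j$. Then $\Pi_jq/r_a$ is linear in the vectors $(r_{a'}/r_a)(q_{a'}/r_{a'})$, and hence is an analytic function of the ambient coordinates near $b$. For the same reason $\Pi_iq/r_a$ vanishes at $b$ if $i>j$. By \eqref{eq:tri}, at $b$ we have $(\Pi_jq/r_a)_a=q_a/r_a\neq0$. Thus $s_j/r_a$ is positive and analytic, the $Q_j$ and $x_i$ are analytic, and $(Q_j)_a\ne0$.

Conversely, $q_a/s_j=\sum_{i\ge j}(s_i/s_j)(Q_i)_a$. For $i>j$ the coefficient $s_i/s_j$ is a monomial in $x$ that vanishes at $b$. So $q_a/r_a$ and $r_a/s_j$ are analytic functions of $(Q,x)$, and so is each ratio of lengths or its inverse. The two maps are mutually inverse where all $x_i>0$, and by continuity everywhere.
\end{proof}

In particular $\rho/s_K$ is positive and analytic near $b$.

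\subsection{Velocities}

Over $B$, let $\cT$ be the vector bundle of all $(w,u)$ with $w\in M$ and $u=(u_a)_a$, where
\[
u_a=(\lambda/r_a)\,w_a\in\R^d .
\]
Call the level $j$ \emph{outer} at $b$ if $\lambda\ll s_j$, and \emph{inner} otherwise. Put
\[
\xi_j=\Pi_jw\quad(j\text{ outer}),\qquad \xi_j=(\lambda/s_j)\,\Pi_jw\quad(j\text{ inner}).
\]

\begin{lemma}[velocity bundle]
The closure of $\cT$ is an analytic vector bundle of rank $D$ over $\oB$. Near $b$, the $\xi_j\in M_j$ are linear coordinates on its fibers.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:w}
w=\sum_{j\ \mathrm{outer}}\xi_j+\sum_{j\ \mathrm{inner}}\frac{s_j}\lambda\,\xi_j .
\end{equation}
If $a$ has an outer level, $\lambda/r_a$ is analytic and vanishes at $b$. If $a$ has the inner level $j$, then \eqref{eq:tri} gives $u_a=(s_j/r_a)\sum_{i\ge j}(s_i/s_j)(\xi_i)_a$. So the linear map $\xi\mapsto(w,u)$ is analytic in the base point. It is injective at $b$, because there $u$ determines the inner $\xi_j$, and then $w$ determines the outer ones.
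\end{proof}

We denote the closure by $\cT$ as well, and define the manifold with corners
\[
\cE=\cT\big|_{\{\rho/\lambda<\infty\}}\times[0,\infty).
\]
Its last coordinate is called $\kappa$. On $\cE$ the level $K$ is always inner.

\subsection{Smooth structures}\label{sub:structures}

Call a function on $\cE$ \emph{admissible} if locally it is an analytic function of the coordinates and of the $\alpha$-th powers of the boundary coordinates. We obtain two further structures on $\cE$ by replacing every boundary coordinate $x$ by
\[
z=x^{1/p}\quad(\text{\emph{root structure}, }p\in\mathbb N)\qquad\text{or}\qquad z=-1/\log x\quad(\text{\emph{log structure}}).
\]
A change of chart multiplies $x$ by a positive analytic function $g$. It sends $z$ to $g^{1/p}z$ in the first case and to $z/(1-z\log g)$ in the second. So the root structure is analytic and the log structure is $C^\infty$. Neither alters the interior or the strata.

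In the root structure $x\partial_x=p^{-1}z\partial_z$. Admissible functions are analytic if $p\alpha\in\mathbb N$, and of class $C^k$ if $p\alpha>k$. In the log structure $x\partial_x=z^2\partial_z$, and admissible functions are $C^\infty$ for every $\alpha>0$.

\section{Blowing up the energy surfaces}\label{sec:energy}

\subsection{Rescaling velocities}

Given $(q,v)\in\widehat P$, a unit of frequency $\omega>0$ and a unit of speed $\sigma>0$, put
\begin{equation}\label{eq:scale}
\lambda=\frac\sigma\omega,\qquad \ell=\rho\,\sigma^{2/\alpha},\qquad w=\frac v\sigma,\qquad u_a=\frac{v_a}{\omega r_a},\qquad \kappa=\omega^{-2}\rho^{-2-\alpha}.
\end{equation}
The analytic function $\epsilon=\kappa(\rho/\lambda)^2$ on $\cE$ then equals $\sigma^{-2}\rho^{-\alpha}$. From a point in the interior of $\cE$ we recover $\sigma$ from $\ell/\rho$, then $\rho$ from $\epsilon$, and then $q,\omega,v$. So \eqref{eq:scale} identifies $\widehat P\times(0,\infty)^2$ with the interior of $\cE$.

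The group $\Gamma=\R^2$ changes the units by $(\omega,\sigma)\mapsto(e^{-g_1}\omega,e^{g_2}\sigma)$. This multiplies $\lambda,\ell,w,u,\kappa$ by constants, so $\Gamma$ acts analytically on $\cE$ and preserves its strata. Let $Y_1,Y_2$ be the generators. The analytic functions
\[
G_1=\sum_a|u_a|^2+\kappa,\qquad G_2=\|w\|^2+\epsilon
\]
satisfy $Y_1G_1=2G_1$, $Y_2G_2=-2G_2$ and $Y_1G_2=Y_2G_1=0$. Hence
\[
\oP=\{G_1=G_2=1\}
\]
is an analytic manifold with corners, transverse to the strata and to the $\Gamma$-orbits. Its interior is $\widehat P$, with the units
\begin{equation}\label{eq:units}
\omega^2=\sum_a\frac{|v_a|^2}{r_a^2}+\rho^{-2-\alpha},\qquad \sigma^2=\|v\|^2+\rho^{-\alpha}.
\end{equation}
Since $\rho\le r_a$, we have $(\rho/\lambda)^2G_1\le C\,G_2$ for a constant $C$. So $\rho/\lambda$ is bounded on $\oP$, as are $w$, $u$ and $\kappa$. Therefore $\oP$ is compact.

\subsection{Rescaling time}

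Let $d\tau=\omega\,dt$, and write $'$ for $d/d\tau$. For the moment let the units vary arbitrarily along a solution, with rates
\[
\theta=-\omega'/\omega,\qquad\beta=\sigma'/\sigma .
\]
In a chart at $b$ it is convenient to replace $\kappa$ and $\ell$ by $\tk=\omega^{-2}s_K^{-2-\alpha}$ and $\tl=s_K\sigma^{2/\alpha}$. They differ from $\kappa$ and $\ell$ by powers of $\rho/s_K$, so we again have a chart. Put
\[
f=s_K^{1+\alpha}\nabla U=\sum_aZ_a\Big(\frac{s_K}{r_a}\Big)^{1+\alpha}r_a^{1+\alpha}\nabla r_a^{-\alpha}.
\]
The vector $r_a^{1+\alpha}\nabla r_a^{-\alpha}$ is linear in $q_a/r_a$, so $f$ is admissible. Moreover
\begin{equation}\label{eq:f}
f=\nabla U_K(Q_K)\in M_K\qquad\text{if $K=1$, or wherever } s_K/s_{K-1}=0 .
\end{equation}
With $c_j=s_j'/s_j$, Newton's equations become
\begin{align}
&j\text{ inner:}&c_j&=\ip{Q_j}{\xi_j},& Q_j'&=\xi_j-c_jQ_j,& \xi_j'&=(\theta-c_j)\xi_j+\tk\tfrac{s_K}{s_j}\Pi_jf,\label{eq:inner}\\
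&j\text{ outer:}&c_j&=\tfrac\lambda{s_j}\ip{Q_j}{\xi_j},& Q_j'&=\tfrac\lambda{s_j}\xi_j-c_jQ_j,& \xi_j'&=-\beta\xi_j+\tk\tfrac{s_K}{\lambda}\Pi_jf,\label{eq:outer}
\end{align}
together with
\begin{equation}\label{eq:rates}
\lambda'/\lambda=\theta+\beta,\qquad \tl'/\tl=c_K+2\beta/\alpha,\qquad \tk'/\tk=2\theta-(2+\alpha)c_K .
\end{equation}
This follows by differentiating $\xi_j=\Pi_jv/(\omega s_j)$ for inner $j$ and $\xi_j=\Pi_jv/\sigma$ for outer $j$. The \emph{rate} $x_i'/x_i$ of a coordinate $x_i$ is the difference of the rates of $L_i$ and $L_{i-1}$.

\begin{lemma}[the extended vector field]\label{lem:field}
With $\omega$ from \eqref{eq:units}, the time-changed Newtonian vector field extends to a b-vector field $X$ on $\oP$ with admissible coefficients.
\end{lemma}

\begin{proof}
Equations \eqref{eq:inner}--\eqref{eq:rates} have the form $X_0+\theta Y_1+\beta Y_2$, where $X_0$ is a b-vector field on $\cE$ with admissible coefficients. Tangency to $\oP$ means $\theta=-\frac12X_0G_1$ and $\beta=\frac12X_0G_2$. These functions are admissible.
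\end{proof}

\begin{remark}[boundary flows]
By \eqref{eq:f}, on a stratum with $\kappa>0$ the clusters of $\cC_K$ obey their own Newtonian equations, modulo scaling. The other inner levels move freely, and the outer shapes $Q_j$ are frozen. Where $\kappa=0$, all inner levels move freely.\hfill$\Diamond$
\end{remark}

\subsection{The energy surface}

The function
\[
h=\sigma^{-2}(H-E)=\tfrac12\|w\|^2-\epsilon\sum_aZ_a(\rho/r_a)^\alpha-E(\rho/\ell)^\alpha
\]
is admissible on $\cE$, except that it is infinite where $E\ne0$ and $\rho/\ell=\infty$. It satisfies $Y_1h=0$, $Y_2h=-2h$ and $h'=-2\beta h$. Define the compact sets
\begin{equation}\label{eq:Sigma}
\oS=\{y\in\oP\mid h=0\},\qquad S=\{y\in\oS\mid w=0,\ \rho^{1+\alpha}\nabla U=0\}.
\end{equation}
The part of $\oS$ in the interior of $\oP$ is the whole of $\hS$. If $E$ is a regular value, then $S\cap\hS=\emptyset$. If the couplings are equilibrium-free, then $S=\emptyset$ by \eqref{eq:f}.

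\begin{lemma}[transversality]\label{lem:trans}
At each $y\in\oS\setminus S$, the restriction of $h$ to the stratum of $\oP$ through $y$ has non-zero differential.
\end{lemma}

\begin{proof}
Since $Y_1h=Y_2h=0$ at $y$, we may work on the stratum of $\cE$ instead. In a chart at $y$ we have on this stratum
\[
h=\tfrac12\|w\|^2-\epsilon(\rho/s_K)^\alpha\,U_K(Q_K)-E(\rho/\ell)^\alpha .
\]
If $w\neq0$, differentiate along the dilation of the fibers of $\cT$. If $w=0$, then $\epsilon=1$. If in addition $U_K(Q_K)\ne0$, differentiate along $\kappa\partial_\kappa$.

In the remaining case $w=0$ and $U_K(Q_K)=0$. Then the last term of $h$ vanishes at $y$, hence on the stratum. The vector $\nabla U_K(Q_K)$ is non-zero because $y\notin S$, and it is orthogonal to $Q_K$ by Euler's identity. Moving $Q_K$ in this direction changes $h$ to first order.
\end{proof}

So $\oS\setminus S$ is a manifold with corners and $X$ is a b-vector field on it. Both are $C^\infty$ in the log structure, and analytic in the root structure if $p\alpha\in\mathbb N$.

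At a rest point, \eqref{eq:f}, \eqref{eq:inner} and \eqref{eq:rates} give $\xi_K=c_KQ_K$. If $\kappa>0$, they also give
\begin{equation}\label{eq:cc}
2\theta=(2+\alpha)c_K,\qquad \tk\,\nabla U_K(Q_K)=-\tfrac\alpha2c_K^2Q_K,\qquad \|\xi_K\|^2=2\tk\,U_K(Q_K).
\end{equation}
The last identity follows from the second by Euler's identity.

\begin{lemma}[non-triviality]\label{lem:nontriv}
Let $E$ be a regular value with $\hS\ne\emptyset$. Then $\oS\setminus S$ has non-empty boundary. If $D\ge2$, the rest points are nowhere dense in each of its boundary hypersurfaces.
\end{lemma}

\begin{proof}
If some $Z_a>0$, let the pair $a$ collide while the other distances stay away from $0$. Otherwise $E>0$, and we let $\rho\to\infty$. In both cases $\rho^\alpha\|v\|^2$, and with it $\|w\|$, stays away from $0$ on $\hS$. So the limit points are boundary points outside $S$.

Now let $y\notin S$ be a rest point at which exactly one boundary coordinate vanishes. The condition $\xi_K=c_KQ_K$, the last identity in \eqref{eq:cc}, and the equation $h=0$ are $\Gamma$-invariant. It therefore suffices to violate one of the first two by a small change of $\xi$ that keeps $h=0$.

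If $s_K\ll\lambda$, then $\kappa>0$, and by \eqref{eq:w} $h$ does not depend on $\xi_K$ on the stratum. We change $\|\xi_K\|$.

If $s_K\sim\lambda$, then $w\in M$ is a linear fiber coordinate. We have $w\ne0$, since otherwise $\kappa>0$, $c_K=0$, and \eqref{eq:cc} would give $y\in S$. So we may move $w$ on a sphere of dimension $D-1\ge1$. For $K=1$ we make $\xi_1$ non-parallel to $Q_1$. For $K\ge2$ we have $\kappa>0$, and we change $\|\Pi_Kw\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fine}.1 and \ref{thm:fine}.2]
Here $S=\emptyset$. By Lemmas \ref{lem:field}, \ref{lem:trans} and \ref{lem:nontriv}, $\oS$ is a compactification as in Theorem \ref{thm:main}, and part 2 holds.

Directions and ratios are continuous by construction. On $\widehat P$ we have $\ell=\epsilon^{-1/\alpha}$, so $r_a=\epsilon^{-1/\alpha}(r_a/\ell)$ is continuous where $\epsilon>0$. Where $\epsilon=0$ we have $\|w\|=1$, and $h=0$ gives $E(\rho/\ell)^\alpha=\frac12$. Hence all $r_a$ tend to $\infty$ there. Wherever $q$ is finite, $q=\epsilon^{-1/\alpha}\sum_j(s_j/\ell)Q_j$ is analytic.
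\end{proof}

\subsection{The example of two bodies}

Let $n=2$, with reduced mass $1$ and $Z_{1,2}=1$, and put $Q=q/\|q\|$. Then $\lambda=\rho=\|q\|$ and $\kappa=\epsilon=1-\|w\|^2$, and
\[
Q'=w-\ip Qw Q,\qquad w'=\alpha\,(1-\|w\|^2)\big(\tfrac32\ip Qw\,w-Q\big).
\]
For $E<0$ the space $\oS$ is $S^{d-1}\times\{\|w\|^2\le\frac23\}$. Its boundary is the collision manifold, and the brake orbits pass through the interior points $w=0$. For $E>0$ it is $S^{d-1}\times\{\frac23\le\|w\|^2\le1\}$, and the outer boundary is the manifold at infinity. For $E=0$ it is the product of the collision manifold with the interval $[0,\infty]$ of distances.

\subsection{Couplings with equilibria}

It remains to remove the singular set $S$, which lies in the boundary.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $S=\emptyset$ we are done by Lemmas \ref{lem:field}, \ref{lem:trans} and \ref{lem:nontriv}. Assume $S\neq\emptyset$.

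\smallskip\noindent\textbf{1) Rational $\alpha$.}
Choose $p$ such that $p$ and $p\alpha$ are even integers. Label each boundary hypersurface of $\oP$ by $\kappa$, or by the set of lengths that are small on it. The hypersurfaces through one point have distinct labels. Take one copy of $\oP$ for each assignment of signs to the labels. Identify two copies of a point if the signs differ only for hypersurfaces through that point. With the signed roots $z_i=\pm x_i^{1/p}$ of the boundary coordinates, this is a closed analytic manifold on which $X$ is analytic. Let $\mathcal I$ be the ideal sheaf generated locally by $h\prod z_i$ near the copies of $\oS$, and by $\prod z_i$ elsewhere. The flow of $X$ preserves $\mathcal I$.

We use canonical principalization \cite[Theorem 1.10 and Section 13]{BM}. It gives a finite sequence of blow-ups, with smooth centers over the zero set of $\mathcal I$, after which $\mathcal I$ defines a normal crossings divisor $\mathcal Z$. The centers are preserved by all local isomorphisms that preserve $\mathcal I$.

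This invariance has two consequences. First, $X$ is tangent to each center, so it lifts to an analytic vector field tangent to all branches of $\mathcal Z$. Second, over $\hS$, where $\mathcal I$ is generated by a coordinate, each center is locally empty or the whole hypersurface. So nothing changes over $\hS$.

Separate the local branches of $\mathcal Z$ and cut each along its intersections with the others. The result is a compact analytic manifold with corners whose interior is the smooth part of $\mathcal Z$. The set $\hS$ is open in this interior. It is also closed in it: near a smooth point of $\mathcal Z$ each $z_i$ is a unit times a power of the equation of $\mathcal Z$, so along $\mathcal Z$ it vanishes either identically or nowhere.

The components that meet $\hS$ form the required compactification. It maps onto the closure of $\hS$ in $\oP$, compatibly with the flows. So its boundary flow is non-trivial for $D\ge2$ by Lemma \ref{lem:nontriv}.

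\smallskip\noindent\textbf{2) Arbitrary $\alpha$.}
Use the log structure. The smooth function $\phi=\|w\|^2+\|\rho^{1+\alpha}\nabla U\|^2$ maps $\oS\setminus S$ properly to $(0,\infty)$. This function and the strata of $\oS\setminus S$ are definable in the real exponential field, which is o-minimal \cite{Wi}. By cell decomposition \cite{vdD}, $\phi$ has finitely many critical values on each stratum.

For small $\delta>0$ there is therefore a vector field on $\{0<\phi\le\delta\}$ that is tangent to all strata and along which $\phi$ has derivative $1$. Its flow identifies this set with $(0,\delta]\times\phi^{-1}(\delta)$. Attaching $\{0\}\times\phi^{-1}(\delta)$ gives a compact manifold with corners with interior $\hS$.

Let $(\chi_k)_{k\in\mathbb N}$ be a locally finite partition of unity on the range of $\phi$, with compact supports. Choose $\delta_k>0$ so that $\delta_k\chi_k(\phi)X$ has $C^k$ norm at most $2^{-k}$. The sum of these vector fields is smooth on the compactification and vanishes on the new face. Elsewhere it is a positive multiple of $X$, so Lemma \ref{lem:nontriv} applies.
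\end{proof}

Slowing a flow to a standstill, as in 2), is the device that \cite[Section 1.1]{KM} attributes to {\sc Deligne}. Here it is applied only at $S$, which consists of rest points already.

\subsection{Irrational exponents}

\begin{proposition}\label{prop:sharp}
Let $Z_a>0$ for all $a$, $E\ne0$ and $D\ge2$. Let $O\subseteq\R^{2D-2}$ be open and non-empty, and let $(0,1)\times O$ be analytically identified with an open subset of $\hS$. Suppose that $q$ and a positive multiple $Y$ of the Newtonian vector field extend analytically to $[0,1)\times O$, and that $q(\{0\}\times O)\subseteq\Delta$. Then $\alpha$ is rational.
\end{proposition}

\begin{proof}
Let $s$ be the first coordinate. Near a generic point of $\{0\}\times O$ we have $r_a^2=s^{n_a}g_a$, with $g_a>0$ analytic, and some $n_a$ is positive. Let $\mathcal K$ be the field of meromorphic germs at that point.

Since $Yq$ is a multiple of $v$, the orthogonal projection $\Pi$ onto $v^\perp$ has entries in $\mathcal K$. So does the curvature vector
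\[
\mathbf k=\frac{\Pi\,YYq}{\|Yq\|^2}=\frac{\Pi\nabla U}{2(E+U)} .
\]
Write $E+U=\sum_\nu W_\nu$, where $W_\nu$ collects the pairs with $n_a=\nu$, and $W_0$ also contains $E$. Both $W_\nu$ and the entries of $\nabla W_\nu$ lie in $s^{-\alpha\nu/2}\mathcal K$.

Suppose $\alpha$ is irrational. Then these powers of $s$ are linearly independent over $\mathcal K$, so $\Pi\nabla W_\nu=2W_\nu\mathbf k$ for each $\nu$. Take $\nu>0$ with $W_\nu>0$. Then
\[
\Pi\,(W_0\nabla W_\nu-W_\nu\nabla W_0)=0
\]
on an open subset of $\hS$. The vector in brackets depends on $q$ only, while $v$ ranges over an open subset of a sphere of positive dimension. So this vector vanishes. By Euler's identity its inner product with $q$ is $-\alpha EW_\nu\neq0$, a contradiction.
\end{proof}

\section{Rest points and shadowing}\label{sec:rest}

In this section the couplings are equilibrium-free. We use a root structure with $p$ even and $p\alpha$ large, and with $p\alpha$ even if $\alpha$ is rational. Substituting $x=z^p$ and $x^\alpha=|z|^{p\alpha}$ extends $X$ and $h$ locally to both signs of each boundary coordinate $z$. The extensions are invariant under $z\mapsto-z$.

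\subsection{The three types of rest points}

\begin{lemma}\label{lem:types}
Let $y\in\oS$ be a rest point, and use a chart at $y$. Then $\theta\neq0$, and $c_j=0$ for outer $j$. For inner $j$ we have $\xi_j=c_jQ_j$, and $c_j\in\{0,\theta\}$ unless $j=K$ and $\kappa>0$. One of the following holds.
\begin{enumerate}[I.]
\item $\epsilon>0$. Then $s_K\sim\lambda$ and $\beta=-\frac\alpha2c_K\ne0$, and the levels $j<K$ are outer, with $\xi_j=0$.
\item $\epsilon=0<\kappa$. Then $s_K\sim\ell$ and $\beta=0$.
\item $\kappa=0$. Then $s_K\sim\ell$ and $\beta=0$, and $c_{j_0}=\theta$ for some inner $j_0$.
\end{enumerate}
In types I and II, $Q_K$ is a central configuration and $c_K=2\theta/(2+\alpha)$.
\end{lemma}

\begin{proof}
The statements on $c_j$ and the inner $\xi_j$ follow from \eqref{eq:f}--\eqref{eq:outer}. If $\kappa>0$, then \eqref{eq:cc} holds, and $c_K\neq0$ because $\nabla U_K\ne0$. If $\kappa=0$, then $G_1=1$ forces an inner $\xi_{j_0}\ne0$, so $\theta=c_{j_0}\neq0$.

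If $\epsilon>0$, the ratio $\lambda/s_K$ is positive, finite and stationary. So $\theta+\beta=c_K$, and \eqref{eq:outer} gives $\xi_j=0$ for $j<K$. If $\epsilon=0$, then $E(\rho/\ell)^\alpha=\frac12$. So $\tl/s_K$ is positive, finite and stationary, which gives $\beta=0$.
\end{proof}

In type I the smallest clusters collapse or expand homothetically. In type II they move parabolically while their barycenters move at a much higher speed. Type III describes free motion.

\begin{proof}[Proof of Theorem \ref{thm:fine}.3]
At a zero of $X$ as a b-vector field, all lengths have the same rate and $\tk$ has rate $0$. By \eqref{eq:rates},
\[
c_K=\theta+\beta=c_K+2\beta/\alpha,\qquad 2\theta=(2+\alpha)c_K .
\]
Hence $\theta=0$, contrary to Lemma \ref{lem:types}.
\end{proof}

\subsection{Normal hyperbolicity}

\begin{proof}[Proof of Theorem \ref{thm:fine}.4]
Let $y\in\oS$ be a rest point. We first prove normal hyperbolicity at $y$ in $\oP$.

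\smallskip\noindent\textbf{1) Choice of units.}
Replacing $\oP$ near $y$ by another slice through $y$ for the action of $\Gamma$ changes $X$ only by a change of coordinates and a positive factor. We take the slice on which the two functions in the second column below are constant. Equations \eqref{eq:inner} and \eqref{eq:rates} then determine $\theta$ and $\beta$:
\[
\begin{array}{llll}
\text{I:}&\tk,\ \lambda/s_K,\quad&\theta=(1+\frac\alpha2)c_K,&\beta=-\frac\alpha2c_K;\\[1mm]
\text{II:}&\tk,\ \tl/s_K,&\theta=(1+\frac\alpha2)c_K,&\beta=0;\\[1mm]
\text{III:}&c_{j_0},\ \tl/s_K,&\theta=c_{j_0}-\|\xi_{j_0}-c_{j_0}Q_{j_0}\|^2/c_{j_0}+O(\tk),\quad&\beta=0.
\end{array}
\]

\noindent\textbf{2) Normal coordinates.}
We single out four groups of coordinates, all vanishing at $y$.

(a) Take the roots of those $x_i$ whose rate is non-zero at $y$. In type III add the root of $\tk$, whose rate is $2\theta$ or $-\alpha\theta$. The linearization in these coordinates is diagonal, with non-zero entries.

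For outer $j$, the ratio $\lambda/s_j$ is a product of $x_i$'s and has rate $\theta+\beta\ne0$ at $y$. So it vanishes when the coordinates (a) do. In types I and II with $K\ge2$ the same holds for $s_K/s_{K-1}$, because $c_K\notin\{0,\theta\}$.

(b) In types I and II, write $Q=Q_K$, $c=c_K$ and $\eta=\xi_K-cQ\perp Q$. Up to terms that vanish with (a), these obey McGehee's equations
\begin{equation}\label{eq:McG}
\begin{gathered}
Q'=\eta,\qquad \eta'=(\tfrac\alpha2-1)c\,\eta-\|\eta\|^2Q+\tk\nabla_\bS U_K(Q),\\
c'=\|\eta\|^2+\tfrac\alpha2c^2-\alpha\tk\,U_K(Q),
\end{gathered}
\end{equation}
where $\nabla_\bS$ is the gradient on the unit sphere. At $y$ this system has the eigenvalue $\alpha c\ne0$. Its other eigenvalues are the roots $\mu$ of
\begin{equation}\label{eq:eig}
\mu^2+(1-\tfrac\alpha2)c\,\mu=\tk\,\nu,
\end{equation}
where $\nu$ runs through the eigenvalues of the Hessian of $U_K$ on the sphere. As $\alpha\ne2$, a root lies on the imaginary axis only if $\nu=0$, and it is then the simple root $\mu=0$. By nondegeneracy, the rest points of \eqref{eq:McG} form a normally hyperbolic manifold. On it $U_K$, and hence $c$, is locally constant. Take coordinates transverse to this manifold.

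(c) For the inner levels not covered by (b), take $\eta_j=\xi_j-c_j(y)Q_j$. For $j=j_0$ this vector is orthogonal to $Q_{j_0}$. By \eqref{eq:inner} and step 1), modulo the groups (a) and (b) the linearized equation is $\eta_j'=\theta(y)\eta_j$ if $c_j(y)=0$, and $\eta_j'=-\theta(y)\eta_j$ if $c_j(y)=\theta(y)$.

(d) In type I take the outer $\xi_j$. Modulo (a), their linearized equation is $\xi_j'=-\beta(y)\xi_j$.

Let $R$ be the common zero set of (a)--(d) near $y$. On $R$ the functions $\theta$, $\beta$ and all $c_j$ keep their values at $y$. So the $x_i$ not listed in (a) are stationary there. Also on $R$ we have $\lambda/s_j=0$ for outer $j$, and $\tk\,\Pi_jf=0$ for $j<K$. By \eqref{eq:inner} and \eqref{eq:outer}, $R$ consists of rest points. The linearization transverse to $R$ is block triangular, and its diagonal blocks have no eigenvalue on the imaginary axis. So $R$ is the set of rest points near $y$, and it is normally hyperbolic.

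\smallskip\noindent\textbf{3) Restriction to $h=0$.}
Recall that $h'=-2\beta h$, and that $dh\neq0$ at $y$. In type I we have $\beta\ne0$, so $R\subseteq\{h=0\}$, and the restriction removes one non-zero eigenvalue. In types II and III, $h$ is a first integral on the slice. So $dh$ annihilates the image of the linearization, which is a complement of $T_yR$. Hence $R$ is transverse to $\{h=0\}$, and the restriction removes one zero eigenvalue and one dimension of $R$. In both cases normal hyperbolicity persists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shadow}.1]
The manifold of rest points through $y$ is a center manifold of the extended vector field. Apply the reduction theorem of Appendix \ref{app}. After shifting their time origins, $\gamma_1$ and $\gamma_2$ correspond to orbits $(y,e^{-\tau}e_s,0)$ and $(y,0,e^{\tau}e_u)$ of the product flow. The orbit segments
\[
(y,\ e^{-\tau}e_s,\ e^{\tau-T}e_u),\qquad 0\le\tau\le T,
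\]
converge to the concatenation as $T\to\infty$. The folding $z\mapsto|z|$ of the boundary coordinates maps them to orbit segments in $\oS$ with the same limit. Prolong these by fixed times to restore the time origins. Finally, $\hS$ is dense and invariant and the flow is continuous, so each segment can be approximated by a segment in $\hS$.
\end{proof}

\subsection{A concatenation that is not shadowed}\label{sub:counter}

\begin{proof}[Proof of Theorem \ref{thm:shadow}.2]
Let $\R^2=\C$, $\zeta=e^{2\pi i/3}$, and let the masses be $1,1,1,m$.

\smallskip\noindent\textbf{1) The central configuration.}
The point $q^*=(\zeta,\zeta^2,1,0)$ is critical for $V=U+\frac\Lambda2\|q\|^2$, where $\Lambda=m+1/\sqrt3$. Parametrize the orthogonal complement of $\C q^*$ in $M$ by
\[
\delta q_j-\delta q_4=A_1+A_2\zeta^{-j}\quad(j=1,2,3),\qquad\text{so that}\quad\|\delta q\|^2=\tfrac{3m}{m+3}|A_1|^2+3|A_2|^2 .
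\]
Adding $\delta q$ to $q^*$ multiplies each distance by a factor $|1+P|$. Here $P=A_1\zeta^{-j}+A_2\zeta^j$ for the pair $(j,4)$, and $P=-A_2\zeta^j$ for the side opposite to body $j$. We insert these values into
\[
|1+P|^{-1}=1-\Re P+\big(\tfrac34\Re P^2+\tfrac14|P|^2\big)-\big(\tfrac58\Re P^3+\tfrac38|P|^2\Re P\big)+O(|P|^4).
\]
The quadratic part of $V(q^*+\delta q)$ is
\[
V_2=\tfrac34\Big[m\big(1+\tfrac{2\Lambda}{m+3}\big)|A_1|^2+6m\Re(A_1A_2)+3\Lambda|A_2|^2\Big].
\]
It degenerates if $\Lambda(m+3+2\Lambda)=3m(m+3)$, that is, for $m=(81+64\sqrt3)/249$. For this mass $V_2=\frac94\Lambda\,|A_2+\frac m\Lambda\overline{A_1}|^2$. Its kernel is a plane, parametrized by $A_2$. On the kernel vector $(A_1,A_2)=(A,1)$, where $A=-\Lambda/m<-1$, the cubic part of $V$ is
\[
V_3=\frac{15}{8\sqrt3}-\frac{3m}8\,(A+1)(5A^2-2A+5)>0 .
\]
On the sphere through $q^*$, the functions $U$ and $V$ differ by a constant. Hence at $Q^*=q^*/\|q^*\|$ the kernel of the Hessian of $U|_\bS$ is spanned by this plane and the rotation $iQ^*$. If $e$ is the unit vector along $(A,1)$, then $D^3(U|_\bS)(e,e,e)\neq0$.

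The symmetries $q\mapsto\bar\zeta\,(q_2,q_3,q_1,q_4)$ and $\mathsf R:q\mapsto(\bar q_2,\bar q_1,\bar q_3,\bar q_4)$ fix $q^*$. They act on the kernel plane by $A_2\mapsto\zeta A_2$ and $A_2\mapsto\overline{A_2}$, and generate a dihedral group of order six.

\smallskip\noindent\textbf{2) The center manifold.}
Near total collision with shape $Q^*$, use the slice $\tk=1$, $\lambda=r:=\|q\|$. The flow is given by \eqref{eq:McG} with $\alpha=1$, together with $r'=cr$ and $c^2=2U(Q)+2Er-\|\eta\|^2$. Let $y$ be the rest point $(r,Q,\eta)=(0,Q^*,0)$ with $c=c_0>0$. Near $y$, the compactification of \cite{KM} has coordinates $(r,Q,v/\|v\|)$. So it is locally the same space with the same orbits.

Divide a neighbourhood of $y$ by rotations, identifying the quotient with the slice $\ip Q{iQ^*}=0$. By \eqref{eq:eig}, the quotient flow has a two-dimensional center manifold $W^c\subseteq\{r=0\}$. We choose it invariant under the dihedral group \cite{Ru}. The three reflections fix three curves in the disc $W^c$. These curves are invariant under the flow and cross transversally at $y$.

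The states fixed by $\mathsf R$ lie in the slice and are invariant under the unreduced flow. So the curve fixed by $\mathsf R$ consists of true boundary orbits. On it use the coordinate $x=\ip e{Q+2\eta/c_0}$. There $Q=Q^*+xe+O(x^2)$, $\eta=O(x^2)$ and $c=c_0+O(x^2)$. Since $e$ lies in the kernel of the Hessian, \eqref{eq:McG} gives
\[
x'=\frac2{c_0}\ip e{\nabla_\bS U(Q)}+O(x^3)=\frac1{c_0}D^3(U|_\bS)(e,e,e)\,x^2+O(x^3).
\]
So one half of the curve is an orbit $\gamma_1$ entering $y$, and the other half is an orbit $\gamma_2$ leaving $y$. Choose $\gamma_1(0)$ and $\gamma_2(0)$ close to $y$.

\smallskip\noindent\textbf{3) The obstruction.}
Shadowing segments would stay in a small neighbourhood of $y$. Project them to the quotient, and then to $W^c$ by the reduction theorem. This gives orbit segments in $W^c$ that start near $\gamma_1(0)$ and end near $\gamma_2(0)$. But these two points lie on opposite sides of the invariant curve fixed by another reflection. No orbit in $W^c$ crosses that curve.
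\end{proof}

\appendix
\section{Appendix: Manifolds with corners and rest points}\label{app}

A \emph{manifold with corners} has charts with values in $[0,\infty)^k\times\R^{l}$. Smooth or analytic functions are those that extend locally, as such, to an open subset of $\R^{k+l}$. See \cite{AMN} or the appendix of \cite{KM}. The \emph{boundary coordinates} at a point are those among the first $k$ that vanish there. Their common zero set is locally the \emph{stratum} of the point.

Suppose that finitely many functions have independent differentials along the stratum at each of their common zeros. By the implicit function theorem their zero set is then a manifold with corners, with the same boundary coordinates.

A \emph{b-vector field} has the local form $\sum_i f_i\,x_i\partial_{x_i}+\sum_j g_j\,\partial_{y_j}$, where the $x_i$ are the boundary coordinates. It \emph{vanishes as a b-vector field} at a point if all $f_i$ and $g_j$ vanish there. So Theorem \ref{thm:fine}.3 says that every rest point attracts or repels at a non-zero exponential rate, transversally to one of the boundary hypersurfaces through it. On a compact manifold with corners, a smooth or analytic b-vector field has a complete flow of the same class, which preserves the strata.

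The rest points of a vector field are \emph{normally hyperbolic} at $y$ if near $y$ they form a manifold whose dimension equals the number of eigenvalues of the linearization on the imaginary axis, counted with multiplicity.

We use the \emph{reduction theorem} of Shoshitaishvili and Palis--Takens \cite{PT,KP} in the following form. Let $W^c$ be a local center manifold at a rest point $y$ of a $C^2$ vector field. Then there is a homeomorphism from a neighbourhood of $y$ onto a neighbourhood of $(y,0,0)$ in $W^c\times\R^s\times\R^u$ that is the identity on $W^c$. It maps oriented orbits to those of the product of the flow on $W^c$ with the saddle $(e_s,e_u)\mapsto(e^{-\tau}e_s,e^\tau e_u)$.

\end{document}
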